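\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calV}{{\mathcal V}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Nil}{Nil}

\newtheorem*{theoremsn}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lower K-theory of mapping class groups]{Lower Algebraic K-Theory of Mapping Class Groups in Every Genus}
\author{Claude}
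\date{Autonomous unpublished manuscript}

\subjclass{19A31, 19B28, 19D35, 57K20}
\keywords{Mapping Class Group, Lower Algebraic K-Theory, Farrell-Jones Conjecture, Configuration Space, Fixed Point Data}

\begin{abstract}
We show that the Whitehead group of the pure mapping class group of genus $g\ge2$ with $n$ punctures is infinitely generated if $n\le2\lfloor g/3\rfloor+2$ and, with one exception, is zero otherwise. For every genus and every $n\ge1$ we calculate $K_{-1}$, the ranks of $\tilde K_0$ and $Wh$, and the primes at which their torsion is infinite. For closed surfaces we calculate the ranks of $K_{-1}$ and $\tilde K_0$.
\end{abstract}

\maketitle

\section{Introduction}
The lower algebraic $K$-groups of a discrete group $\Gamma$ are the Whitehead group $\tilde K_1(\Z\Gamma)=Wh(\Gamma)$, the reduced projective class group $\tilde K_0(\Z\Gamma)$, and the groups $\tilde K_i(\Z\Gamma)=K_i(\Z\Gamma)$ for $i<0$. They are expected to vanish when $\Gamma$ is torsion-free. In general, the Isomorphism Conjecture of Farrell and Jones \cite{FJ1} describes them as homology groups built from the virtually cyclic subgroups of $\Gamma$ (see the Appendix). Evaluating these homology groups is a separate problem.

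Berkove, Juan-Pineda and Lu \cite{BJL} proved the conjecture for pure mapping class groups of genus at most $2$, and Bartels and Bestvina \cite{BB} proved it for all mapping class groups. The calculation was carried out in \cite{BJL} for genus $0$ and $1$, where the only nonzero group is $K_{-1}(\Z[SL_2(\Z)])=\Z$. Beyond that there are general formulas. L\"uck \cite{Lk} and Grunewald \cite{Gr} express the rational $K$-theory through the homology of centralizers, and Guaschi and Juan-Pineda split the $K$-theory of a mapping class group into equivariant homology groups (see \cite{GJ} and the references there). We know of no earlier evaluation of these formulas for a pure mapping class group with torsion in genus $g\ge2$.

Write $\Gamma_g^n$ for the pure mapping class group of an orientable surface of genus $g$ with $n$ punctures, and $\Gamma_g=\Gamma_g^0$. We leave out boundary components, since they make the group torsion-free and its lower $K$-groups then vanish by \cite{BB}. Our first result decides the vanishing question in all remaining cases. Let $\nu(g)=\lfloor2g/5\rfloor+1$ if $g\equiv1,3\pmod5$, and $\nu(g)=\lfloor2g/5\rfloor+2$ otherwise.

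\begin{theoremsn}{\rm\textbf{\ref{vanish}.}}
Let $\Gamma=\Gamma_g^n$ with $g\ge2$ and $n\ge0$.
\begin{enumerate}
\item If $n\le2\lfloor g/3\rfloor+2$, then neither $Wh(\Gamma)$ nor $\tilde K_0(\Z\Gamma)$ is finitely generated.
\item If $n>2\lfloor g/3\rfloor+2$, then $\tilde K_i(\Z\Gamma)=0$ for all $i\le1$, except that $Wh(\Gamma_2^3)\cong\Z^3$.
\item $K_{-1}(\Z\Gamma)\ne0$ if and only if $n\le\nu(g)$.
\end{enumerate}
\end{theoremsn}

Our main result calculates the groups. It involves a finite set $\calD_g^n$ of solutions $\tau=(m,h;a_1,\dots,a_k)$ of the Riemann--Hurwitz equation (Definition \ref{datum}), and integers $b_1(\tau)$ and $b_2(\tau)$ given by the elementary formulas of Corollary \ref{betti}. Let $\kappa(m)+1$ be the number of primes of $\Q(\zeta_m)$ dividing $m$, and let $\rho(m)=\max\{\varphi(m)/2-1,0\}$.

\begin{theoremsn}{\rm\textbf{\ref{main}.}}
Let $\Gamma=\Gamma_g^n$ with $g,n\ge1$. Then $K_i(\Z\Gamma)=0$ for $i<-1$, and
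\begin{align*}
K_{-1}(\Z\Gamma)&\cong\Z^{r_{-1}},& r_{-1}&=\textstyle\sum_\tau\kappa(m),\\
\tilde K_0(\Z\Gamma)&\cong\Z^{r_0}\oplus\text{torsion},& r_0&=\textstyle\sum_\tau\kappa(m)b_1(\tau),\\
Wh(\Gamma)&\cong\Z^{r_1}\oplus\text{torsion},& r_1&=\textstyle\sum_\tau\bigl(\rho(m)+\kappa(m)b_2(\tau)\bigr),
\end{align*}
with sums over $\calD_g^n$. In each of the last two groups, the $p$-primary torsion is infinite if and only if some $\tau\in\calD_g^n$ has $m=p^2$ and $(h,k)\ne(0,3)$.
\end{theoremsn}

Most of the work lies in finding the first two rational cohomology groups of the centralizer of an arbitrary periodic mapping class. These centralizers correspond to the twisted sectors of moduli space, whose cohomology was studied for $g=2$ and $g=3$ by Pagani \cite{Pa} and by Pagani and Tommasi \cite{PT}; see also Kordek \cite{Ko}. For closed surfaces we need in addition the first Betti numbers of certain congruence subgroups of $\Gamma_2$, which we determine in Theorem \ref{genustwo}. This gives the ranks of $K_{-1}(\Z\Gamma_g)$ and $\tilde K_0(\Z\Gamma_g)$ for all $g$. We also show that for fixed $n\ge0$ all three ranks grow like $4^{(1+o(1))\sqrt{2g}}$.

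Two things are left open. We identify the torsion subgroups completely for punctured surfaces of genus $2$, but not in general. Also, for closed surfaces of genus $g\ge7$ our formula for the rank of $Wh(\Gamma_g)$ contains cohomology groups that we do not evaluate (Remark \ref{closed}).

The plan of the paper is the following. Section 2 describes the finite subgroups. Section 3 treats congruence subgroups, and section 4 treats centralizers. The $K$-theory calculations are in section 5. Section 6 contains examples in low genus and the growth rate. The appendix collects the consequences of the Farrell--Jones conjecture that we use.

\section{Finite subgroups}
From now on $\Gamma=\Gamma_g^n$ with $g\ge1$ and $2g-2+n>0$. We write $C_m$ for the cyclic group of order $m$ and $U_m=(\Z/m)^\times$. Cohomology has complex coefficients unless others are shown, and $\C[X]$ is the space of functions on a finite set $X$. We refer to \cite{FM} for standard facts on mapping class groups.

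\begin{definition}\label{datum}
A \emph{datum} for $\Gamma$ is a tuple $\tau=(m,h;a_1,\dots,a_k)$ with $m\ge2$, $h\ge0$, $k\ge n$ and nonzero $a_i\in\Z/m$, taken up to reordering of $a_{n+1},\dots,a_k$, such that
\begin{enumerate}
\item $a_1,\dots,a_n$ are units, and $a_1+\dots+a_k=0$;
\item the integer $e=\gcd(m,a_1,\dots,a_k)$ equals $1$ if $h=0$;
\item $2g-2=m(2h-2)+\sum_i\bigl(m-\gcd(m,a_i)\bigr)$.
\end{enumerate}
The group $U_m$ acts on data by multiplying the $a_i$. Let $\calD_g^n$ be a set of orbit representatives. When $n\ge1$ we take the data with $a_1=1$.
\end{definition}

A periodic mapping class is realized by a diffeomorphism of the same order $m$. The quotient is a closed surface $S$ of genus $h$ with branch points $x_1,\dots,x_k$, the first $n$ being the images of the punctures. The covering is given by an epimorphism
$$\phi:H_1(S\setminus\{x_1,\dots,x_k\})\to\Z/m,$$
and its values $a_i$ on loops around the $x_i$ form a datum. The next theorem is classical.

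\begin{theorem}\label{classical}\cite{Ni,BH,MH}
This construction is a bijection from conjugacy classes of nontrivial periodic elements to data, and from conjugacy classes of nontrivial finite cyclic subgroups to $\calD_g^n$. If $K\subset\Gamma$ is any finite subgroup, with normalizer $N(K)$, then $N(K)/K$ is the finite index subgroup of the mapping class group of the quotient orbifold formed by the classes that lift to $\Gamma$.
\end{theorem}

Fix a datum $\tau$, and let $\Phi$ be the set of all epimorphisms $\phi$ with the given values $a_i$. Let $Y$ be the group of pairs $(y,u)\in\Sigma_k\times U_m$ such that $y$ fixes $1,\dots,n$ and $a_{y(i)}=ua_i$ for all $i$. Let $G$ be the group of pairs $(\gamma,u)$, where $\gamma$ is a mapping class of $S$ permuting the $x_i$ by some $y$ with $(y,u)\in Y$. Then $G/\Gamma_h^k=Y$, and $G$ acts on $\Phi$ by $\phi\mapsto u\phi\gamma_*^{-1}$. We obtain $Y$-modules
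$$\calH^j(\tau)=H^j(\Gamma_h^k;\C[\Phi]).$$

\begin{lemma}\label{shapiro}
If $C$ is a cyclic subgroup with datum $\tau$ and $\Theta$ is a complex representation of $Aut(C)=U_m$, then $H^j(N(C);\Theta)\cong(\calH^j(\tau)\otimes\Theta)^Y$.
\end{lemma}

\begin{proof}
Pushing $x_i$ around a loop $c$ adds to $\phi$ the class $\pm a_i\langle c,\cdot\rangle\in H^1(S;\Z/m)$. So the orbits of the point pushing maps on $\Phi$ correspond, by reduction mod $e$, to the classes of order $e$ in $H^1(S;\Z/e)$. The symplectic group is transitive on these, and hence $\Gamma_h^k$ is transitive on $\Phi$. By Theorem \ref{classical}, the stabilizer of $\phi$ in $G$ is $N(C)/C$, with $u$ recording the action on $C$. Now apply Shapiro's lemma.
\end{proof}

\begin{remark}\label{cyclic}
We record two more consequences.
\begin{enumerate}
\item If $n\ge1$, Nielsen realization and the rotation angle at the first puncture embed each finite subgroup in $\Q/\Z$, compatibly with inclusions and conjugations. So finite subgroups are cyclic, and their normalizers are their centralizers (compare \cite{Lu}). In particular, a virtually cyclic subgroup that maps onto $\Z$ has the form $C_m\times\Z$.
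\item If $(h,k)=(0,3)$, then $C$ has finite centralizer and fixes just one point of Teichm\"uller space. Otherwise $\Gamma_h^k$ contains a pseudo-Anosov class, and a power of it lifts to a pseudo-Anosov class centralizing $C$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{orders}
Let $g\ge2$.
\begin{enumerate}
\item If $n\le2\lfloor g/3\rfloor+2$, there is a datum with $m=4$ and $k\ge4$. Otherwise every datum has $m\le3$, except that $m=5$ occurs for $\Gamma_2^3$.
\item There is a datum in which $m$ is not a prime power if and only if $n\le\nu(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (3) of Definition \ref{datum} gives
\begin{equation}\label{bound}
(n-2)(m-1)\le2g.
\end{equation}

(1) Suppose $m=4$, with $a$ entries of order $4$ and $b$ of order $2$. Then $2g+6=3a+2b+8h$. So $a$ is even and $n\le a\le2\lfloor g/3\rfloor+2$. The largest value of $a$ is attained with $h=0$ and $b=g-3\lfloor g/3\rfloor$, since the signs of the entries $\pm1$ can be chosen to make the sum zero. Here $k=a+b\ge4$.

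If $n>2\lfloor g/3\rfloor+2$ and $m\ge5$, then \eqref{bound} gives $4\lfloor g/3\rfloor+2\le g$. This forces $g=2$, and then $n=3$ and $m=5$.

(2) Suppose $m=6$, with $a$, $b$, $c$ entries of orders $6$, $3$, $2$. Then $2g+10-5a=4b+3c+12h$, which cannot equal $1$ or $2$. Hence $a\le\nu(g)$. For $a=\nu(g)\ge2$ the left side is $0$, $3$, $4$, $6$ or $7$, so there is a solution with $h=0$. The sum of the entries is even, and their signs can be chosen to make it divisible by $3$. Any other $m$ that is not a prime power is at least $10$, and then \eqref{bound} gives $n\le\lfloor2g/9\rfloor+2\le\nu(g)$.
\end{proof}

\section{Congruence subgroups}
Let $S$ be closed of genus $h\ge1$, and put $H=H^1(S)$. Denote by $\Gamma_h[e]$ the stabilizer in $\Gamma_h$ of a class $v$ of order $e$ in $H^1(S;\Z/e)\cong H_1(S;\Z/e)$. Thus $\Gamma_1[e]$ is the classical subgroup $\Gamma_1(e)$ of $SL_2(\Z)$. If $V$ is the space of functions on the classes of order $e$, then $H^*(\Gamma_h[e];-)=H^*(\Gamma_h;V\otimes-)$, and $U_e$ acts on these groups through $V$.

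We use two known facts. The Torelli group of genus $2$ is generated by separating twists \cite{Po}. A finite index subgroup of $Sp_4(\Z)$ has no first cohomology with coefficients in $\C$ or $H$ \cite[\S16]{BMS}.

\begin{lemma}\label{hain}
$H^1(\Gamma_h[e];H)=0$ for $h\ge2$, and $H^1(\Gamma_h[e])=0$ for $h\ge3$.
\end{lemma}

\begin{proof}
For $h\ge3$ this is due to Hain \cite[Proposition 5.2]{Ha}. For $h=2$, by inflation and restriction it suffices to show that an equivariant homomorphism from the Torelli group to $H$ is zero. The image of a separating twist is fixed by a finite index subgroup of $SL_2(\Z)\times SL_2(\Z)$, so it vanishes.
\end{proof}

McCarthy \cite{Mc} showed that congruence subgroups of $\Gamma_2$ can have positive first Betti number. We need its exact value.

\begin{theorem}\label{genustwo}
The dimension of $H^1(\Gamma_2[e])$ is the number of $d\in\{2,3,4,6\}$ that divide $e$. The group $U_e$ acts trivially on it.
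\end{theorem}

\begin{proof}
A \emph{handle} is a one-holed torus $X\subset S$. It gives a splitting $H_1(S;\Z/e)=H_X\oplus H_X^\perp$. The \emph{type} of $X$, or of the plane $H_X$, is the pair $(e_1,e_2)$ of orders of the two components of $v$. The stabilizer of $X$ acts on homology through $SL_2(\Z)\times SL_2(\Z)$, so $\Gamma_2[e]$ is transitive on the handles of each type. Let $\calF_e$ be the space of $\Q$-valued functions of the type, and let $\iota$ be the involution exchanging $e_1$ and $e_2$. Reduction of $v$ gives $\calF_d\subset\calF_e$ for $d\mid e$.

Given a homomorphism $\lambda:\Gamma_2[e]\to\Q$, put $t(c)=\lambda(T_c^e)/e$, where $T_c$ is the twist about a curve $c$, and put $f(X)=t(\partial X)$. Then $f\in\calF_e$ and $\iota f=f$. By the two facts above, $f$ determines $\lambda$. Multiplying $v$ by a unit does not change types, so $U_e$ acts trivially.

{\bf An eigenvalue equation.} For a subgroup $K\subset\Gamma_2$, let $\lambda_K:K\to\Q$ be the transfer of $\lambda$ from $K\cap\Gamma_2[e]$, divided by the index. If $T_c\in K$, then $\lambda_K(T_c)$ is the average of $t(\gamma c)$ as $\gamma$ runs over the image of $K$ in $Sp_4(\Z/e)$.

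First let $K$ consist of the classes supported in $X$. If $a,b\subset X$ meet once, then $T_a$ and $T_b$ are conjugate in $K$ and $(T_aT_b)^6=T_{\partial X}$. So $f(X)$ is $12$ times the average of $t(\gamma a)$.

Next let $c\subset X$ be nonseparating, and let $K$ consist of the classes supported away from $c$. There is a chain $a,b,a'$ disjoint from $c$ with $(T_aT_b)^6=T_{\partial X}$ and $(T_aT_bT_{a'})^4=T_c^2$. Both products have the value $12\lambda_K(T_a)$, so $2t(c)$ is the average of $f(\gamma X)$.

Together these give
\begin{equation}\label{eigen}
Rf=f/6,
\end{equation}
where $(Rf)(X)$ is the average of $f$ over the planes spanned by $c$ and $c^*+w$, with $(c,c^*)$ a symplectic basis of $H_X$ and $w\in H_X^\perp$.

{\bf The upper bound.} The operators $R$ and $\iota$ are compatible with the inclusions $\calF_d\subset\calF_e$, and with the decomposition of $\calF_e$ as a tensor product over the prime power factors of $e$. So $\calF_e$ has an invariant filtration with quotients
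$$\mathrm{gr}_d=\bigotimes_{p^a\|d}\calF_{p^a}/\calF_{p^{a-1}},\qquad d\mid e.$$
Take $e=p^a$. The indicator functions $\alpha$ and $\beta$ of the types $(p^a,1)$ and $(1,p^a)$ give a basis of $\mathrm{gr}_e$. Writing $v=xc+yc^*+z$ with $z\in H_X^\perp$, we have
$$R\alpha(X)=\Pr(z=yw),\qquad R\beta(X)=\Pr(y=0,\ x=\langle w,z\rangle).$$
Here $w$ is uniformly distributed, and $(x,y)$ is uniformly distributed among vectors of order $e_1$.

If $a=1$, the values of $R\alpha$ on the types $(p,1)$, $(p,p)$, $(1,p)$ are $1/p$, $1/(p^2+p)$, $0$. Those of $R\beta$ are the same in reverse order. So the joint eigenvalues of $(R,\iota)$ on $\mathrm{gr}_p$ are
$$\Bigl(\frac1p,\,-1\Bigr)\quad\text{and}\quad\Bigl(\frac{p-1}{p^2+p},\,1\Bigr).$$

If $a\ge2$, the coordinates of $f$ in $\mathrm{gr}_e$ are $f(p^a,1)-f(p^a,p)$ and $f(1,p^a)-f(p,p^a)$. On the first two types $R\beta=0$, and the values of $R\alpha$ differ by $\Pr(y=0)=1/(p^a+p^{a-1})$. On the last two types $R\alpha=0$, and $R\beta$ takes the values $p^{-a}$ and $p^{-a}/(p+1)$. So the joint eigenvalues are $(1/(p^a+p^{a-1}),\pm1)$.

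The only eigenvalues of $R$ in these lists that exceed $1/6$ are $1/2$, $1/3$ and $1/5$. It follows that $(1/6,1)$ occurs once in each of $\mathrm{gr}_2$, $\mathrm{gr}_3$, $\mathrm{gr}_4$ and $\mathrm{gr}_6$, and in no other $\mathrm{gr}_d$. With \eqref{eigen}, this proves the upper bound.

{\bf The lower bound.} It suffices, for $e\in\{2,3,4,6\}$, to find $\lambda$ such that $f$ is nonzero in $\mathrm{gr}_e$. We use the theta constants $\theta[\xi]$, $\xi\in(\Q/\Z)^4$, as functions on Teichm\"uller space; see \cite{Mu}. The group $\Gamma_2$ acts affinely on the characteristics $\xi$, with linear part its action on $H_1(S;\Q/\Z)$. It preserves the ten even and the six odd half-integral characteristics, and permutes the $\theta[\xi]$ up to roots of unity and a common factor.

The even theta constants have no zeros. Neither has $\theta[\delta+\eta]$, if $\delta$ is odd and $\eta$ has order $3$ or $4$. Indeed, a zero would give a curve on which $x-w$ has order $3$ or $4$, for some point $x$ and Weierstrass point $w$. But a function with poles bounded by $4w$ is invariant under the hyperelliptic involution. So $x$ would be a Weierstrass point, and $x-w$ would have order at most $2$.

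Regard $v$ as an element of $H_1(S;\Q/\Z)$, and let $\Xi$ be the set of all $\delta+v$ with $\delta$ odd. For $e=2$ we keep only those with $\delta+v$ even, and for $e=6$ only those with $\delta+3v$ odd. Then
$$\Psi=\prod_{\xi\in\Xi}\theta[\xi]^{10}\Big/\prod_{\epsilon\text{ even}}\theta[\epsilon]^{|\Xi|}$$
has no zeros or poles, and $\Gamma_2[e]$ multiplies it by roots of unity. Hence $\lambda(\gamma)=(\log\Psi\circ\gamma-\log\Psi)/2\pi i$ is a homomorphism to $\Q$.

Take the period matrix $Z$ in a basis adapted to a handle $X$. The twist $T_{\partial X}$ corresponds to a loop around $Z_{12}=0$ \cite{Me}, and in terms of theta functions of genus one,
$$\theta[\xi]=\theta[\xi_1]\theta[\xi_2]+\frac{Z_{12}}{2\pi i}\,\theta'[\xi_1]\theta'[\xi_2]+O(Z_{12}^2).$$
In genus one, the constant $\theta[\eta]$ is identically zero only for the odd characteristic $o$, and $\theta'[\eta]$ only for the three even ones. So, up to an overall sign, $f(X)=10N-|\Xi|$, where $N$ counts the $\xi\in\Xi$ with $\xi_1=o$ or $\xi_2=o$. The odd $\delta$ are the pairs $(o,\text{even})$ and $(\text{even},o)$, which gives the following values.
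\[
\begin{array}{c|cc|cc|cc|cc}
\text{type}&(1,2)&(2,2)&(1,3)&(3,3)&(1,4)&(2,4)&(1,6)&(2,3)\\ \hline
N&1&0&3&0&3&1&2&0
\end{array}
\]
For each $e$, every $\iota$-invariant function coming from a proper divisor of $e$ takes equal values on the two types shown. Thus $f\ne0$ in $\mathrm{gr}_e$.
\end{proof}

\section{Centralizers}
Fix a datum $\tau$. To state the result we need several $Y$-modules. Let $P_1$, $P_2$ and $P_{1,2}$ be the permutation modules on the elements of $\{1,\dots,k\}$, on its two-element subsets, and on pairs formed by an element and a two-element subset not containing it.

Let $A^*$ be the cohomology of the space of $k$ distinct ordered points of $\C$. It is generated by classes $\omega_{ij}=\omega_{ji}$ of degree one, with Arnold's relations $\omega_{ij}\omega_{jl}+\omega_{jl}\omega_{li}+\omega_{li}\omega_{ij}=0$. We have $A^q=\bigoplus A_\pi$, summed over partitions $\pi$ of $\{1,\dots,k\}$ into $k-q$ blocks. Here $A_\pi$ is spanned by the monomials whose graphs have these blocks as components.

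Let $e_\pi$ be the greatest common divisor of $m$ and the sums of the $a_i$ over the blocks of $\pi$. Let $\Phi_\pi\subset H^1(S;\Z/e_\pi)$ consist of the classes whose reduction mod $e$ has order $e$. We write $ij$ for the partition whose only nontrivial block is $\{i,j\}$, and define the $\Gamma_h\times Y$-module
$$B=\bigoplus_{i<j}\C[\Phi_{ij}]/V.$$
Finally, let $D$ be the set of divisors $d>1$ of $m$ that are prime to $e$. For $d\in D$ put $I_d=\{i:d\nmid a_i\}$, a set with at least two elements. If $I_d=\{i,j\}$, let $A(d)$ be the span of the $\omega_{il}\omega_{jl}$ with $l\ne i,j$. Otherwise let $A(d)$ be the sum of the $A_\pi\subset A^2$ with $d\mid e_\pi$.

\begin{theorem}\label{cohomology}
The following equalities hold in the representation ring of $Y$.
\begin{enumerate}
\item If $h=0$, then $\calH^1=P_2-P_1$ and $\calH^2=A^2-P_{1,2}+1$.
\item If $h=1$, then
\begin{align*}
\calH^1&=H^1(\Gamma_1[e])+\#\{d\in D:|I_d|=2\},\\
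\calH^2&=H^1(\Gamma_1[e];H)\otimes(P_1-1)+H^1(\Gamma_1;B)+\sum_{d\in D}A(d).
\end{align*}
\item If $h\ge2$, then $\calH^1=H^1(\Gamma_h[e])$ and $\calH^2=H^2(\Gamma_h[e])+P_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $h=0$ we have $\calH^*=H^*(M_{0,k})$, and the answer is well known \cite{Ge}. The configuration space of $\C$ fibers over $M_{0,k+1}$ with fiber homotopy equivalent to a circle, and $M_{0,k+1}$ fibers over $M_{0,k}$ with fiber a $k$-punctured sphere. The Leray--Hirsch theorem gives
$$\textstyle\sum A^qt^q=(1+t)\bigl(1+(P_1-1)t\bigr)\sum\calH^qt^q.$$
Now use $A^1=P_2$ and $P_1\otimes P_2=P_{1,2}+P_1\otimes P_1-P_1$.

Let $h\ge1$. Put $M=S^k$ if $h\ge2$. If $h=1$, let $M$ be the quotient of $S^k$ by simultaneous translations. The complement $F\subset M$ of the diagonals is aspherical, and there is an exact sequence
\begin{equation}\label{birman}
1\to\pi_1(F)\to\Gamma_h^k\to\Gamma_h\to1.
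\end{equation}
By the formula for point pushing, the local system $W=\C[\Phi]$ on $F$ extends over $M$. It is a sum of rank one systems $\calL=\psi_1\boxtimes\dots\boxtimes\psi_k$, where $\psi_i=\chi^{a_i}$ for a character $\chi$ of $H_1(S;\Z/m)$. Since $\prod\psi_i=1$, the set $I=\{i:\psi_i\ne1\}$ never has exactly one element. The trivial summands add up to $V$, and we write $W=V\oplus W'$.

Let $\Delta_\pi\subset M$ be the diagonal defined by $\pi$. The Leray spectral sequence of $F\subset M$ is
\begin{equation}\label{leray}
E_2^{p,q}=\bigoplus_{A_\pi\subset A^q}H^p(\Delta_\pi;W)\otimes A_\pi\ \Longrightarrow\ H^{p+q}(F;W).
\end{equation}
Its differential $d_2$ is obtained by tensoring Gysin maps with the components of the derivation $\partial$ of $A^*$ given by $\partial\omega_{ij}=1$. For constant coefficients this is due to Totaro \cite{To}. Our case follows from the version for arrangements \cite{Du}, applied on a finite cover of $M$ that trivializes $W$. The spectral sequence is equivariant for $\Gamma_h\times Y$, and a finite index subgroup of $\Gamma_h$ preserves the part belonging to each $\calL$. Call a vector \emph{finite} if its $\Gamma_h$-orbit is finite. We make two observations for each $\calL$.

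(a) \emph{$E_2^{1,1}$ has no nonzero finite vectors.} If $\calL$ is nontrivial on $\Delta_{ij}$, then it has at least two nontrivial factors there, and $H^1(\Delta_{ij};\calL)=0$. Otherwise this group is a sum of copies of $H$.

(b) \emph{If $h\ge2$ or $\calL$ is trivial, then $d_2$ is injective on $E_2^{0,1}$ and $E_2^{0,2}$.} Consider, in a power of $S$, a diagonal $x_i=x_j$ on which the system is trivial. Its Gysin class has a nonzero K\"unneth component in $H^1(S;\psi_i)\otimes H^1(S;\psi_j)$, namely the duality tensor. No other diagonal contributes to this component. So the Gysin classes of distinct diagonals are independent, both in $M$ and in each $\Delta_{ij}$. Since $\partial$ is injective on each $A_\pi$ of positive degree, (b) follows.

{\bf The summand $V$.} By (a) and (b), $H^1(F)=H^1(M)$, and the finite vectors of $H^2(F)$ are the symplectic invariants of $H^2(M)$ modulo the classes of the diagonals.

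For $h\ge2$ we have $H^1(M)=H\otimes P_1$, and the finite vectors form a copy of $P_1$, spanned by the orientation classes of the factors. Up to the factor $2-2h$, these are restrictions of the Euler classes in $H^2(\Gamma_h^k)$ of the tangent planes at the $x_i$. So they survive in the spectral sequence of \eqref{birman}. By Lemma \ref{hain}, the contribution of $V$ is exactly the right side in (3).

For $h=1$ we have $H^1(M)=H\otimes(P_1-1)$. The invariants in $H^2(M)=\Lambda^2H^1(M)$ have dimension $\binom k2$, so the diagonals span them. As $\Gamma_1$ is virtually free, $V$ contributes the first term of each formula in (2).

{\bf The summand $W'$ for $h\ge2$.} Let $\calL$ be nontrivial. Then $E_2^{p,0}=0$ for $p<|I|$, so (b) gives $H^0(F;\calL)=H^1(F;\calL)=0$. By (a) and (b), any finite vector of $H^2(F;\calL)$ lies in $E_\infty^{2,0}$. This group is zero unless $I=\{i,j\}$, and in that case it is $End(L)/\C$, where $L=H^1(S;\psi_i)$ is a Prym representation as in \cite{Lo}.

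Choose a subsurface $S'$ of genus $h-1$ with one boundary component on which $\psi_i$ is trivial. The isomorphism $H^1(S',\partial S')\to H^1(S')$ factors through $L$, and $\dim L=2h-2$. So the classes supported in $S'$ act on $L$ by the standard representation of $Sp_{2h-2}(\Z)$. Therefore $End(L)/\C$ has no nonzero finite vectors. It follows that $H^j(\Gamma_h^k;W')=0$ for $j\le2$, which proves (3).

{\bf The summand $W'$ for $h=1$.} Now each $\Delta_\pi$ is a torus, so $H^*(\Delta_\pi;\calL)=0$ unless $\calL$ is trivial on $\Delta_\pi$. In particular the row $q=0$ vanishes. Pushing the blocks of $\pi$ translates $\Phi$ by $e_\pi H^1(S;\Z/m)$. The orbits are identified with $\Phi_\pi$ by restricting $\phi$, mod $e_\pi$, to the complement of discs around the blocks. Thus $H^0(\Delta_\pi;W)=\C[\Phi_\pi]$ equivariantly, and
$$H^0(F;W')=0,\qquad H^1(F;W')=B.$$

We claim that for nontrivial $\calL$ the finite vectors of $H^2(F;\calL)$ map isomorphically onto $E_3^{0,2}$. The map is injective by (a). If $|I|\ge3$, the row $q=1$ also vanishes. Then $H^2(F;\calL)=E_2^{0,2}$, and all its vectors are finite.

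If $I=\{i,j\}$, then $E_2^{0,2}$ involves only partitions with $i$ and $j$ in one block, and $E_2^{2,1}=H^2(\Delta_{ij})\otimes\omega_{ij}$. The diagonals of $\Delta_{ij}$ are independent, so $E_3^{0,2}$ is spanned by the $\alpha\in A_\pi$ for which $\partial\alpha$ does not involve $\omega_{ij}$. These are the multiples of the $\omega_{il}\omega_{jl}$. The residue at $0$ identifies $H^1(S\setminus0;\psi_i)$ and $H^1(S\setminus0;\psi_j)$ with $\C$. Pull back their generators along $x_i-x_l$ and $x_j-x_l$. The cup product of the two classes is a finite vector lifting $\omega_{il}\omega_{jl}$, and the claim follows.

It remains to take $\Gamma_1$-invariants. Write $e_\pi=e'e''$, with $e''$ the largest divisor prime to $e$. Then $\Phi_\pi$ is the product of a single orbit mod $e'$ with $H^1(S;\Z/e'')$. So $\C[\Phi_\pi]^{\Gamma_1}$ has a basis indexed by the divisors $d$ of $e''$, the vector for $d$ being the sum of the characters of order $d$. The vector for $d=1$ lies in $V$. For $d>1$ it lies in the sum of the systems $\calL$ of order $d$, and these have $I=I_d$. Each basis vector is fixed by $U_m$.

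Hence $B^{\Gamma_1}$ has one $Y$-invariant basis vector for each $d\in D$ with $|I_d|=2$, and $H^2(F;W')^{\Gamma_1}=\bigoplus_{d\in D}A(d)$. The spectral sequence of \eqref{birman} now gives the remaining terms in (2).
\end{proof}

We recall that $H^2(\Gamma_h)$ has dimension $0$ for $h=2$ and dimension $1$ for $h\ge3$ (see the survey \cite{Kor}). Putman \cite{Pu} proved that $H^2(\Gamma_h[e])=H^2(\Gamma_h)$ for $h\ge5$. We also need
$$\beta(d)=\dim H^1(\Gamma_1[d])=\begin{cases}1,&d=2,3;\\ 1+\frac{d^2}{12}\prod_{p\mid d}(1-p^{-2}),&d\ge4.\end{cases}$$

When $n\ge1$ we have $e=1$, and $Y$ is the product of symmetric groups that permutes equal entries among $a_{n+1},\dots,a_k$. Let $s$ be the number of $Y$-orbits on $\{1,\dots,k\}$, and let $s_j$ be the number with at least $j$ elements.

\begin{corollary}\label{betti}
Let $n\ge1$ and $\tau\in\calD_g^n$. The Betti numbers $b_j(\tau)=\dim\calH^j(\tau)^Y$ of the corresponding centralizer are as follows.
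\begin{enumerate}
\item If $h=0$, then $b_1=\binom s2+s_2-s$ and
$$b_2=3\binom s4-\binom s3+s_2(s-1)(s-3)+\binom{s_2}2+s_3(s-2)+1.$$
\item If $h=1$, then $b_1$ is the number of $d\mid m$ with $|I_d|=2$. Moreover $b_2=\sum_{1<d\mid m}c_d$, where
$$c_d=\begin{cases}
\beta(d)+s-2,&|I_d|=2;\\
\bigl|(I_d\setminus\{1\})/Y\bigr|,&|I_d|=3;\\
\bigl|\{i>1:a_i\equiv-1\bmod d\}/Y\bigr|,&|I_d|=4;\\
0,&|I_d|\ge5.
\end{cases}$$
\item If $h\ge2$, then $b_1=0$. Moreover $b_2=s$ for $h=2$, and $b_2=s+1$ for $h\ge3$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\pi$ has one block of size three, then $A_\pi$ is the two-dimensional irreducible representation of $\Sigma_3$. If $\pi$ has two blocks of size two, then $A_\pi$ is a line on which a permutation acts by $-1$ exactly when it exchanges the blocks. Sorting triples and quadruples by the orbits they meet, we find
\begin{align*}
\dim(A^2)^Y&=2\tbinom s3+s_2(s-1)+3\tbinom s4+2s_2\tbinom{s-1}2+\tbinom{s_2}2+s_3(s-1),\\
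\dim P_{1,2}^Y&=3\tbinom s3+2s_2(s-1)+s_3.
\end{align*}
This gives (1).

For (2), note that $H^1(\Gamma_1)=H^1(\Gamma_1;H)=0$. Sorting classes by their order shows that $H^1(\Gamma_1;B)$ is the sum of the $H^1(\Gamma_1[d])$ with $|I_d|=2$. Every $I_d$ contains the index $1$, which $Y$ fixes. If $|I_d|=3$, then $A(d)$ is the $A_\pi$ with block $I_d$. If $|I_d|=4$, it has a basis indexed by the $i>1$ with $a_1+a_i\equiv0\bmod d$, and $Y$ permutes this basis. If $|I_d|\ge5$, it is zero. The formula follows, and (3) is immediate.
\end{proof}

\section{Calculations}
Let $\Theta_{-1}(m)$ and $\Theta_1(m)$ be the permutation modules of $U_m=Gal(\Q(\zeta_m)/\Q)$ on the primes dividing $m$ and on the archimedean places, each taken modulo the constants. Their dimensions are $\kappa(m)$ and $\rho(m)$. Our first theorem includes closed surfaces.

\begin{theorem}\label{ranks}
For every $n\ge0$, with sums over $\tau\in\calD_g^n$,
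\begin{align*}
\rk K_{-1}(\Z\Gamma)&=\textstyle\sum\dim\Theta_{-1}(m)^Y,\\
\rk\tilde K_0(\Z\Gamma)&=\textstyle\sum\dim(\calH^1(\tau)\otimes\Theta_{-1}(m))^Y,\\
\rk Wh(\Gamma)&=\textstyle\sum\dim\Theta_1(m)^Y+\sum\dim(\calH^2(\tau)\otimes\Theta_{-1}(m))^Y.
\end{align*}
\end{theorem}

\begin{proof}
We apply \eqref{chern}. The trivial subgroup accounts for the difference between $K_i$ and $\tilde K_i$. Let $C$ have order $m>1$. For $q\le1$, the module $\theta_CK_q(\Z C)\otimes\C$ vanishes unless $q=\pm1$.

On representation rings, $\theta_C$ restricts characters to the generators of $C$. It therefore turns the first term of \eqref{carter} into the constants, and the term for $p\mid m$ into the functions on $U_m$ modulo the decomposition group of $p$. So for $q=-1$ we get $\Theta_{-1}(m)$.

Rationally, $K_1(\Z C)$ is both the sum of the $\theta_{C_d}K_1(\Z C_d)$ and the sum of the $\Z[\zeta_d]^\times$, over $d\mid m$. By induction on $m$ and Dirichlet's theorem, for $q=1$ we get $\Theta_1(m)$. These modules are self-dual, so Lemma \ref{shapiro} completes the proof.
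\end{proof}

\begin{remark}\label{closed}
Theorems \ref{cohomology} and \ref{genustwo} and Lemma \ref{hain} describe every $\calH^1(\tau)$ by permutation modules and the classical cohomology of $\Gamma_1(e)$. So the first two ranks are determined for all closed surfaces. In the third, the terms we have not evaluated are the $U_e$-modules $H^2(\Gamma_h[e])$ with $2\le h\le4$ and $e>1$. They matter only if $n=0$ and $m\ge6$, and hence only if $g\ge7$.
\end{remark}

We turn to integral statements.

\begin{lemma}\label{free}
If $n\ge1$, then $K_{-1}(\Z\Gamma)$ is torsion-free.
\end{lemma}

\begin{proof}
Put $K(m)=K_{-1}(\Z C_m)$, with $C_m\subset\Q/\Z$. By Remarks \ref{split} and \ref{cyclic}, $K_{-1}(\Z\Gamma)$ is the colimit of the groups $K(|C|)$ over the poset of conjugacy classes of finite subgroups. Fix a prime $\ell$.

We first show that induction $K(m)\to K(m\ell)$ is split injective. For $C$ cyclic and $E$ a field of characteristic zero, $K_0(EC)$ is the group of Galois invariant integer functions on the characters of $C$. Induction is pullback along a surjection, so it is injective with free cokernel. Write $C=C_{(p)}\times C_{(p')}$, with $C_{(p)}$ the Sylow subgroup. Then
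\begin{align*}
K_0(\Q C)&=K_0(\Q C_{(p)})\otimes K_0(\Q C_{(p')}),\\
K_0(\Q_pC)/K_0(\Z_pC)&=\tilde K_0(\Q C_{(p)})\otimes K_0(\Q_pC_{(p')}).
\end{align*}
Thus induction from $C_m$ to $C=C_{m\ell}$ is injective with free cokernel on the first two terms of \eqref{carter}. The cokernel on the first term is $K_0(\Q C_{(\ell')})$. It maps injectively onto a direct summand of $K_0(\Q_\ell C_{(\ell')})$, which is the cokernel on the summand $p=\ell$ of the second term. By the snake lemma, $K(m)\to K(m\ell)$ is injective with free cokernel.

Now localize at $\ell$, and regard all the $K(|C|)$ as submodules of a single free module $K(\mu)$. For a prime $p\ne\ell$ with $p^j\mid\mu$, the operator $p^{-j}\,\mathrm{ind}\circ\mathrm{res}$ projects $K(\mu)$ onto $K(\mu/p^j)$. By the double coset formula these projections commute, and they preserve the flag of direct summands $K(\mu/\ell^j)$. Split this flag inside each joint eigenspace. We obtain free modules $Q_d$ such that $K(m)=\bigoplus_{d\mid m}Q_d$ for all $m\mid\mu$. The localized colimit is therefore $\bigoplus_{(C)}Q_{|C|}$, which is free.
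\end{proof}

The next lemma is of a classical kind; compare \cite{BM,Ma}. We include a proof to cover all the cases we need.

\begin{lemma}\label{nk}
If $p^2\mid m$, then $NK_i(\Z C_m)\otimes\Z/p$ is infinite for $i=0,1$.
\end{lemma}

\begin{proof}
Passing to a retract, we may assume that $m=p^a$. The case $m=4$ is in \cite{We}. Otherwise $N=\varphi(p^{a-1})\ge2$. The image $R_1$ of $R=\Z C_m$ in $\Z[\zeta_{p^a}]\times\Z[\zeta_{p^{a-1}}]$ is the fiber product of these two regular rings over their common quotient $E=\mathbb F_p[\epsilon]/\epsilon^N$. Milnor's Mayer--Vietoris sequence gives $NK_i(R_1)\cong NK_{i+1}(E)$. These groups are infinite mod $p$. Indeed, the units $1+\epsilon t^j$ are independent mod $\epsilon^2$, and the Dennis--Stein symbols $\langle\epsilon,t^j\rangle$ with $p\nmid j$ have independent images in $\mathbb F_p[t]\,d\epsilon\wedge dt$ under $d\log$.

The reduced ring $R'=R_1\times\prod_{j\le a-2}\Z[\zeta_{p^j}]$ contains $R$, and the two share an ideal $J$ of finite index. The map $NK_i(R')\to NK_i(R'/J)$ is zero, since the target vanishes for $i=0$ and is detected by the determinant for $i=1$. By Mayer--Vietoris again, $NK_i(R)$ maps onto $NK_i(R')=NK_i(R_1)$.
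\end{proof}

\begin{theorem}\label{main}
Let $\Gamma=\Gamma_g^n$ with $g,n\ge1$. Then $K_i(\Z\Gamma)=0$ for $i<-1$, and
\begin{align*}
K_{-1}(\Z\Gamma)&\cong\Z^{r_{-1}},& r_{-1}&=\textstyle\sum_\tau\kappa(m),\\
\tilde K_0(\Z\Gamma)&\cong\Z^{r_0}\oplus\text{torsion},& r_0&=\textstyle\sum_\tau\kappa(m)b_1(\tau),\\
Wh(\Gamma)&\cong\Z^{r_1}\oplus\text{torsion},& r_1&=\textstyle\sum_\tau\bigl(\rho(m)+\kappa(m)b_2(\tau)\bigr),
\end{align*}
with sums over $\calD_g^n$. In each of the last two groups, the $p$-primary torsion is infinite if and only if some $\tau\in\calD_g^n$ has $m=p^2$ and $(h,k)\ne(0,3)$.
\end{theorem}

\begin{proof}
Since $Y$ acts trivially on $\Theta_{\pm1}(m)$, the ranks come from Theorem \ref{ranks}. By Remark \ref{split} and Lemma \ref{free}, it remains to examine the $p$-primary part of $\Nil_i(\Gamma)$ for $i=0,1$.

Suppose there is no such datum. By Remark \ref{cyclic}, every infinite group in the family $\calV$ is $C_m\times\Z$ with $p^2\nmid m$. For such $m$ we have $NK_q(\Z C_m)_{(p)}=0$ for all $q\le1$ \cite{HL}. The second spectral sequence of Remark \ref{split} gives $\Nil_i(\Gamma)_{(p)}=0$.

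If there is such a datum, then a pseudo-Anosov class $x$ centralizes a copy of $C_{p^2}$. Its commensurator $E(x)$ is virtually cyclic, and has a subgroup $C_m\times\Z$ of index at most two that contains the centralizer of $x$. So $p^2\mid m$. By Remark \ref{summand}, $NK_i(\Z C_m)$ is a summand of $\Nil_i(\Gamma)$, and Lemma \ref{nk} applies.
\end{proof}

\begin{lemma}\label{isolated}
Suppose that $n\ge1$ and that every datum with $m\ge5$ has $(h,k)=(0,3)$. Then for $i\le1$, the group $\Fin_i(\Gamma)$ is the sum of the $\tilde K_i(\Z C)$ over the conjugacy classes of maximal finite subgroups of order at least $5$.
\end{lemma}

\begin{proof}
Cyclic groups of order at most $4$ have no lower $K$-theory. By Remark \ref{cyclic}, the points of Teichm\"uller space with larger stabilizers are isolated, and their orbits correspond to the conjugacy classes in question. So the rows $q\le1$ of the first spectral sequence of Remark \ref{split} are concentrated in the column $p=0$, where they have the stated value.
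\end{proof}

\begin{theorem}\label{vanish}
Let $\Gamma=\Gamma_g^n$ with $g\ge2$ and $n\ge0$.
\begin{enumerate}
\item If $n\le2\lfloor g/3\rfloor+2$, then neither $Wh(\Gamma)$ nor $\tilde K_0(\Z\Gamma)$ is finitely generated.
\item If $n>2\lfloor g/3\rfloor+2$, then $\tilde K_i(\Z\Gamma)=0$ for all $i\le1$, except that $Wh(\Gamma_2^3)\cong\Z^3$.
\item $K_{-1}(\Z\Gamma)\ne0$ if and only if $n\le\nu(g)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $n\ge1$, combine Lemma \ref{orders} and Theorem \ref{main}. Let $n=0$. There is a sequence of $g+3$ nontrivial elements of $K_0=C_2\times C_2$ that generates it and has product one. This gives $K_0\subset\Gamma_g$, with quotient a sphere having $g+3$ cone points of order $2$. By Theorem \ref{classical}, $N(K_0)$ has virtual cohomological dimension $g$ and contains independent pseudo-Anosov classes.

The action of $\Gamma_g$ on the curve graph is acylindrical \cite{Bo}. So by \cite[Lemmas 5.5 and 5.6]{Hu} there is a pseudo-Anosov class $x$ with $E(x)=K\times\langle x\rangle$, where $K\supset K_0$ is the largest finite subgroup normalized by $N(K_0)$. The quotient of the surface by $K$ is a sphere with some number $k$ of cone points, and $N(K)\supset N(K_0)$ gives $k-3\ge g$. This orbifold then has at least the area of the quotient by $K_0$, so $K=K_0$. By Remark \ref{summand}, $NK_i(\Z K_0)$ is a summand of $\tilde K_i(\Z\Gamma)$. For $i=0,1$ it is an infinite torsion group \cite{We}.

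(2) By Lemma \ref{orders} all finite subgroups have square-free order, so the proof of Theorem \ref{main} gives $\Nil_i(\Gamma)=0$. Lemma \ref{isolated} gives $\Fin_i(\Gamma)=0$ unless $\Gamma=\Gamma_2^3$. That group has three classes of subgroups of order $5$, with entries $(1,1,3)$, $(1,2,2)$ and $(1,3,1)$. The only nonzero lower $K$-group of $C_5$ is $Wh(C_5)=\Z$.

(3) The module $\Theta_{-1}(m)$ is zero if $m$ is a prime power, and otherwise it has a nonzero $U_m$-invariant vector. Apply Theorem \ref{ranks} and Lemmas \ref{orders} and \ref{free}.
\end{proof}

\section{Examples and growth}
In genus $1$, every datum with $m\ge4$ has $(h,k)=(0,3)$. The only one with $m\ge5$ is $(6,0;1,2,3)$, for $n=1$. So we recover the calculation of \cite{BJL}. In genus $2$ we can also give the complete answer. Write $(\Z/2)^\infty$ for a countably infinite direct sum.

\begin{theorem}
The nonzero lower $K$-groups of $\Gamma_2^n$, $n\ge1$, all appear in the following table.
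\[
\begin{array}{c|ccc}
&K_{-1}&\tilde K_0&Wh\\ \hline
\Gamma_2^1&\Z^2&(\Z/2)^\infty&\Z^4\oplus(\Z/2)^\infty\\
\Gamma_2^2&\Z&(\Z/2)^\infty&\Z^4\oplus(\Z/2)^\infty\\
\Gamma_2^3&0&0&\Z^3
\end{array}
\]
\end{theorem}

\begin{proof}
Theorem \ref{vanish} covers $n\ge3$. For $n=1$, the data with $m\ge4$ are
\begin{gather*}
(4,0;1,3,2,2),\quad(5,0;1,1,3),\quad(5,0;1,2,2),\\
(6,0;1,1,4),\quad(8,0;1,3,4),\quad(10,0;1,4,5).
\end{gather*}
For $n=2$ the last one is replaced by $(5,0;1,3,1)$. So the maximal finite subgroups in Lemma \ref{isolated} have orders $5,6,8,10$ for $n=1$, and $5,5,5,6,8$ for $n=2$. For $m=5,6,8,10$, the groups $Wh(C_m)$ are $\Z,0,\Z,\Z^2$, the groups $K_{-1}(\Z C_m)$ are $0,\Z,0,\Z$, and $\tilde K_0(\Z C_m)=0$ \cite{Ba,CR}. This gives $\Fin_i(\Gamma)$.

For $i=0,1$, the countable group $\Nil_i(\Gamma)$ is infinite by Theorem \ref{main}. We show that it has exponent $2$. Let $C$ have order $4$, with centralizer $Z$, and let $X=E_\calV\Gamma$. Each stabilizer of $X$ contains at most one subgroup of order $4$. The cells whose stabilizers contain one therefore form the subcomplex $\Gamma\times_ZX^C$, and $X^C$ is a model for $E_\calV Z$. The other cells contribute nothing in degrees at most $1$. Hence $\Nil_i(Z)$ maps onto $\Nil_i(\Gamma)$.

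The group $Z$ is virtually free, since $(h,k)=(0,4)$. By the list of data, the largest finite normal subgroup of each commensurator in $Z$ is $C$. So by Remark \ref{summand}, $\Nil_i(Z)$ is a sum of copies of $NK_i(\Z C_4)$, which has exponent $2$ \cite{We}.
\end{proof}

\begin{example}
Theorem \ref{ranks} gives the following ranks.
\[
\begin{array}{c|cccc}
&\Gamma_2&\Gamma_3^1&\Gamma_3^2&\Gamma_3^3\\ \hline
K_{-1}&3&6&2&0\\
\tilde K_0&1&2&1&0\\
Wh&2&16&17&10
\end{array}
\]
In particular $\tilde K_0(\Z\Gamma_2)$ has an element of infinite order, although $\tilde K_0$ is finite for every finite group. It comes from the datum $(6,0;2,4,3,3)$.
\end{example}

\begin{theorem}\label{growth}
Fix $n\ge0$ and $i\in\{-1,0,1\}$. As $g\to\infty$,
$$\rk\tilde K_i(\Z\Gamma_g^n)=4^{(1+o(1))\sqrt{2g}}.$$
\end{theorem}

\begin{proof}
{\bf The upper bound.} Every datum has $k\le2g+2$, and $m\le4g+2$ by Wiman's bound. Each term in Theorem \ref{ranks} is bounded by a polynomial in $g$. This follows from Theorem \ref{cohomology}, using Lemma \ref{hain} and \cite{Pu} for $h\ge5$, and the bound $e^8$ on the index of $\Gamma_h[e]$ for $h\le4$. So it suffices to count data, and we may fix $m$, $h$ and $a_1,\dots,a_n$.

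Fix $L\ge2$. If $m>g/L$, then $k\le4L+4$ and there are polynomially many data. Let $m\le g/L$. At most $L^2$ residues have order at most $L$, so there are polynomially many choices for their multiplicities. By the Riemann--Hurwitz equation, the number $j$ of remaining entries satisfies $mj\le2g(L+1)/(L-1)$. They can be chosen in at most $\binom{m+j}j\le4^{\sqrt{mj}}$ ways, by the bound $2\sqrt{x(1-x)}$ for the binary entropy function. Now let $L\to\infty$.

{\bf The lower bound.} Let $q$ be the largest multiple of $6$ with $q^4/2+3q^3\le g$, and put $m=q^2\sim\sqrt{2g}$. There are at least $\frac1m\binom{2m-2}m$ multisets of $m$ nonzero residues in which no residue occurs more often than $1$. To each of them add $n+2$ copies of $1$, the residues $2,3,4$, and at most one further residue to make the sum zero. With $h=0$, this defines a covering of genus $g_0\le m^2/2+O(m)$. So $g-g_0\ge2q^3$ for large $g$.

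Adding the pair $\pm1$, the pair $\pm q$, or four copies of $m/2$ raises the genus by $m-1$, $m-q$ or $m$. Fewer than $q$ moves of each of the first two kinds make the genus congruent to $g$ mod $m$, and moves of the third kind then make it equal to $g$. Each resulting datum arises from polynomially many multisets, so we have $4^{(1+o(1))m}$ data with $a_1=\dots=a_n=1$.

In each of these, $1$ occurs more often than any other unit. So they lie in distinct $U_m$-orbits, and $Y$ acts trivially on $\Theta_{\pm1}(m)$. We have $\kappa(m)>0$ and $\rho(m)>0$. Also $s\ge4$, so $\dim(P_2-P_1)^Y=\binom s2+s_2-s>0$. Thus each datum contributes to all three ranks.
\end{proof}

\section{Appendix}
Let $H^G_*$ be equivariant homology with coefficients in the nonconnective $K$-theory of $\Z$, so that $H_i^G(pt)=K_i(\Z G)$. For $i\le1$ we have $H_i^G(pt,EG)=\tilde K_i(\Z G)$. Let $\underline EG$ be the universal space for the finite subgroups. Let $E_\calV G$ be the universal space for the family $\calV$ formed by the finite subgroups and the virtually cyclic subgroups that map onto $\Z$. By \cite{DQR}, the Farrell--Jones conjecture is equivalent to the statement that
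$$H_*^G(E_\calV G)\to K_*(\Z G)$$
is an isomorphism. It holds for mapping class groups and their subgroups \cite{BB}. Put
$$\Fin_i(G)=H_i^G(\underline EG,EG),\qquad\Nil_i(G)=H_i^G(E_\calV G,\underline EG).$$

\begin{remark}\label{split}
By Bartels' splitting theorem \cite{Bar},
$$\tilde K_i(\Z\Gamma)\cong\Fin_i(\Gamma)\oplus\Nil_i(\Gamma)\qquad(i\le1),$$
and $\Nil_i(\Gamma)$ is a torsion group \cite{Gr}. There are spectral sequences, starting from Bredon homology,
$$H_p^G(\underline EG;\Fin_q)\Rightarrow\Fin_{p+q}(G),\qquad H_p^G(E_\calV G;\Nil_q)\Rightarrow\Nil_{p+q}(G).$$
The coefficients vanish for $q<-1$ in the first \cite{Ca}, and for $q<0$ in the second \cite{FJ2}. Hence $K_i(\Z\Gamma)=0$ for $i<-1$, and $K_{-1}(\Z\Gamma)$ is the colimit of the groups $K_{-1}$ of the finite subgroups. Teichm\"uller space is a model for $\underline E\Gamma$, and there is also a cocompact model \cite{JW}. So $\Fin_i(\Gamma)$ is finitely generated for $i\le1$.
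\end{remark}

\begin{remark}\label{summand}
For $x\in G$ of infinite order, let $E(x)$ be the commensurator of $\langle x\rangle$. The pushout of L\"uck and Weiermann \cite{LW} writes $\Nil_i(G)$ as a direct sum, indexed by the infinite cyclic subgroups up to conjugacy and commensurability. When $E(x)$ is virtually cyclic, the summand for $x$ is $\Nil_i(E(x))$. This holds for pseudo-Anosov classes, and for all $x$ in a virtually free group. For $K$ finite, $\Nil_i(K\times\Z)=NK_i(\Z K)^2$. If $E$ maps onto $D_\infty$ with kernel $K$, and the preimage of $\Z$ is $K\times\Z$, then $\Nil_i(E)=NK_i(\Z K)$ \cite{DKR,DQR}.
\end{remark}

Rationally, the results of \cite{Lk,Gr} give
\begin{equation}\label{chern}
K_i(\Z\Gamma)\otimes\Q\cong\bigoplus_{(C)}\ \bigoplus_{p+q=i}H_p\bigl(N(C);\theta_CK_q(\Z C)\otimes\Q\bigr).
\end{equation}
The first sum is over conjugacy classes of finite cyclic subgroups, and $\theta_C$ is the idempotent of the rational Burnside ring of $C$ supported at $C$ itself. Finally, for $C$ finite cyclic there is a natural exact sequence \cite{Ba,Ca}
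\begin{equation}\label{carter}
0\to\tilde K_0(\Q C)\to\bigoplus_pK_0(\Q_pC)/K_0(\Z_pC)\to K_{-1}(\Z C)\to0,
\end{equation}
in which only the primes dividing $|C|$ contribute.

\end{document}
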